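\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\core}{\mathcal{P}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\hist}{\mathcal{H}}
\newcommand{\norm}[1]{\|#1\|_\infty}

\begin{document}
\title{Sharp Conditions for Egalitarian Convergence\\ in Repeated First-Price Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hoy, Jain and Wilkens showed that four axioms of bidder behavior drive a repeated first-price auction to its egalitarian equilibrium. Their axioms must hold at every step, and they asked what happens if they hold only probabilistically or on average.

We answer with an exact threshold. Suppose that, in expectation, losers move at least $K$ times as fast as winners, a loser who requests more utility moves at least $Q$ times as fast as a loser who requests less, and the speeds of winners differ by a factor of at most $\alpha$. For $n\ge3$ bidders, convergence is guaranteed if and only if $K>n-1$ and $KQ+1>(n-1)(\alpha K+1)$. Bidders may move simultaneously, out of turn, or in the wrong direction. With bid increment $\epsilon$, the expected error is $O(\epsilon)$ after $O(1/\epsilon)$ steps.

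When the axioms hold exactly, we determine the worst-case error up to an absolute constant. It lies between $F_{n-1}\epsilon$ and $F_{n+2}\epsilon$, where $F_n$ is the $n$th Fibonacci number. The previous bound was of order $4^n\epsilon$.
\end{abstract}

\section{Introduction}

In 1986, Bernheim and Whinston~\cite{BW86} showed that a first-price auction with sufficiently rich bids has efficient equilibria of a simple form: each bidder subtracts a fixed profit from her value for every outcome. There are usually many such equilibria, and the right profit depends on everyone else's values. Their theory therefore does not say whether poorly informed bidders will find an equilibrium, or which one.

Hoy, Jain and Wilkens~\cite{HJW13} addressed both points in the repeated \emph{utility-target auction}. A bidder who receives the utility she requested is a winner, and any other bidder is a loser. They proposed four axioms: losers raise their bids, losers act before winners, winners try lower bids, and the loser with the highest target acts first. Their main result \cite[Theorem~6.4]{HJW13} is that such bidders converge to the \emph{egalitarian equilibrium} as the bid increment $\epsilon$ tends to zero.

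That theorem tolerates no exceptions to the axioms, and the second open question of \cite{HJW13} asks whether probabilistic or average versions would suffice. Its proof also allows an error as large as $2^{2n-1}\epsilon$ with $n$ bidders, and gives no bound on the time to converge. We address each of these limitations.

\paragraph{Axioms That Hold on Average.}
We replace the rules about who moves first by inequalities between expected speeds. Losers are at least $K$ times as fast as winners. Of two losers, the one with the higher target is at least $Q$ times as fast. Winners' speeds are within a factor $\alpha$ of one another. Subject to these inequalities, an adversary may choose the speeds using the whole history. We prove that bids converge to the egalitarian equilibrium whenever
\begin{equation}\label{eq:threshold}
K>n-1\qquad\text{and}\qquad KQ+1>(n-1)(\alpha K+1).
\end{equation}
For $n\ge3$, convergence can fail at every other choice of parameters, including those on the boundary.

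For example, let winners be equally fast and let $K=Q$. Then ratio $n$ suffices and ratio $n-1$ does not. If reaction times are exponential, this says that each pairwise precedence in the axioms may fail with probability $1/(n+1)$, but not with probability $1/n$.

\paragraph{Accuracy and Speed.}
Under the exact axioms we reduce the error from order $4^n\epsilon$ to $F_{n+2}\epsilon$, which is of order $1.619^n\epsilon$ at most. We also give an instance and a starting point from which every run is trapped at distance about $F_{n-1}\epsilon$. The worst-case error is thus $\Theta(\varphi^n\epsilon)$, where $\varphi$ is the golden ratio. The number of rounds in our bound is optimal up to an additive term depending only on $n$.

\paragraph{Related Work.}
The auction, the axioms and the idea of settling bidders in increasing order of utility come from \cite{HJW13}. The link between profit-target equilibria and the core is due to Bernheim and Whinston~\cite{BW86}; see also Milgrom~\cite{M04}. More recently, Lahaie, Schaeffer and Zhou~\cite{LSZ25} simulated related dynamics with richer feedback, and Fikioris et al.~\cite{FKKMT26} proved convergence to within the order of the step size for a budget-pacing rule in single-item auctions. Nax and Pradelski~\cite{NP15} obtained equitable core selection from a different uncoupled process in assignment games.

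The egalitarian equilibrium is a max-min fair allocation, and we use the bottleneck characterization from flow control~\cite{BG92}. Afek, Mansour and Ostfeld~\cite{AMO99} showed that such allocations can be exponentially sensitive to perturbations, with bounds of order $2^{n/2}$ and $2^n$. Fibonacci growth is a known extremal phenomenon for nearly triangular $0/1$ matrices~\cite{C93}, and our trap uses an alternating pattern of that kind. Proving stability through a fluid limit is a standard method of queueing theory~\cite{RS92,D95}.

\section{Definitions and Preliminaries}

An instance has $n\ge2$ bidders, a finite set of outcomes, and values $v_i(o)\ge0$. Write $\bar v_i=\max_o v_i(o)$ and $V=\max_i\bar v_i$. For a vector $x$ and a set $S\subseteq[n]$, write $x(S)=\sum_{i\in S}x_i$. The Fibonacci numbers are $F_1=F_2=1$ and $F_{k+2}=F_{k+1}+F_k$.

As in the dynamic model of \cite{HJW13}, bidder $i$ reports $v_i$ together with a \emph{target} $\pi_i\in[0,\bar v_i]$. Her bid for outcome $o$ is $b_i(o)=\max(v_i(o)-\pi_i,0)$. The auctioneer picks an outcome $o$ with the highest total bid, and everyone pays her bid. Ties may be broken arbitrarily. Bidder $i$ is a \emph{winner} if $v_i(o)\ge\pi_i$ and a \emph{loser} otherwise. In particular, a loser has a positive target.

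\begin{definition}
A \emph{run} with increment $\epsilon>0$ is a sequence of target vectors $\pi^0,\pi^1,\dots$ with their sets of losers $L^0,L^1,\dots$. At step $t$, bidder $i$ makes a move $\xi_i^t\in\{-1,0,1\}$, and $\pi_i^{t+1}$ is the point of $[0,\bar v_i]$ nearest to $\pi_i^t+\epsilon\xi_i^t$. The move $-1$ \emph{raises} her bid and is available only if $\pi_i^t>0$. The move $+1$ \emph{lowers} her bid; it has no effect if $\pi_i^t=\bar v_i$.
\end{definition}

Bids with winning outcome $o^*$ and utilities $u_i=v_i(o^*)-b_i(o^*)$ are \emph{cooperatively envy-free} (CEF) if, for every outcome $o$,
\begin{equation}\label{eq:cef}
\sum_i\max\bigl(v_i(o)-b_i(o)-u_i,\,0\bigr)\le\sum_i\bigl(b_i(o^*)-b_i(o)\bigr).
\end{equation}
The \emph{egalitarian equilibrium} is the CEF Nash equilibrium whose utilities, sorted in increasing order, are lexicographically largest. We denote its utility vector by $\pi^*$.

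\section{Static Equilibrium Analysis}

Let $w(X)=\max_o\sum_{i\in X}v_i(o)$ and $f(S)=w([n])-w([n]\setminus S)$. The bidders' core payoffs form the polytope
\[
\core=\{z\ge0:\ z(S)\le f(S)\text{ for all }S\subseteq[n]\}.
\]
Every $z\in\core$ has $z_i\le f(\{i\})\le\bar v_i$. The dynamic analysis needs two static facts.

\begin{lemma}\label{lem:losers}
At any targets $\pi$, the set $L$ of losers maximizes $\pi(S)-f(S)$ over $S\subseteq[n]$. In particular, if there are no losers then $\pi\in\core$.
\end{lemma}
\begin{proof}
For every $X$, the highest total bid is at least $w(X)-\pi(X)$. If $o$ is the chosen outcome, this total equals $\sum_{i\notin L}(v_i(o)-\pi_i)$, which is at most $w([n]\setminus L)-\pi([n]\setminus L)$. So $[n]\setminus L$ maximizes $w(X)-\pi(X)$. Now take complements.
\end{proof}

A set $S$ is \emph{tight} at $z$ if $z(S)=f(S)$. A \emph{bottleneck} for bidder $j$ at $z$ is a tight set $S_j\ni j$ such that $z_i\le z_j$ for all $i\in S_j$. The next lemma combines known results~\cite{BW86,BG92}; a proof is in Appendix~\ref{app:static}.

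\begin{lemma}\label{lem:bottleneck}
The vector $\pi^*$ is the unique point of $\core$ at which every bidder has a bottleneck.
\end{lemma}

\section{Dynamic Analysis}

\subsection{Axioms and Results}

In the original model exactly one bidder moves at each step, subject to the following axioms.
\begin{itemize}
\item[(A1).] Losers can only raise their bids, and winners can only lower them.
\item[(A2).] If there are losers, the mover is one of them.
\item[(A3).] Every bidder lowers her bid infinitely often.\footnote{This is the form in which the proof in \cite{HJW13} uses the axiom. The wording there releases a winner from her obligation when someone else turns her into a loser, which is too weak. With two outcomes and values $v_1=v_2=(1,0)$, $v_3=(0,1)$, we have $\pi^*=(\frac12,\frac12,0)$. From $(0.1,\,0.9-\epsilon/2,\,0)$, bidders 2 and 3 can take turns lowering and restoring their bids while bidder 1 never moves.}
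\item[(A4).] A loser who moves has the highest target among the losers.
\end{itemize}

To relax them, let $\chi_i^t=1$ if $i$ is a winner at time $t$, and $\chi_i^t=-1$ if she is a loser. In a random run, let $\hist_t$ be the history up to and including the outcome at time $t$. The \emph{speed} of bidder $i$ is her expected move in the prescribed direction,
\[
p_i^t=\chi_i^t\,\ex[\xi_i^t\mid\hist_t].
\]
Fix $K,Q,\alpha\ge1$, an activity level $\omega\in(0,1]$ and a tolerance $\tau\ge0$. The relaxed axioms require the following at every step.
\begin{itemize}
\item[(E1).] All speeds are nonnegative, and $\sum_ip_i^t\ge\omega$.
\item[(E2).] If $i$ is a loser and $j$ is a winner, then $p_i^t\ge Kp_j^t$.
\item[(E3).] If $i$ and $j$ are winners, then $p_i^t\le\alpha p_j^t$.
\item[(E4).] If $i$ and $j$ are losers and $\pi_i^t>\pi_j^t+\tau$, then $p_i^t\ge Qp_j^t$.
\end{itemize}
Nothing else is assumed about the joint distribution of the moves. There is also a deterministic version. A run satisfies the axioms \emph{on average with slack $\Gamma$} if some numbers $p_i^t\in[0,1]$ satisfy (E1)--(E4) and
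\[
\Bigl|\sum_{s\le k<t}(\xi_i^k-\chi_i^kp_i^k)\Bigr|\le\Gamma\qquad\text{for all $i$ and all $s<t$}.
\]

\begin{theorem}\label{thm:main}
Suppose \eqref{eq:threshold} holds. There is a constant $C$, depending only on $n,K,Q,\alpha,\omega$, such that the following hold for every instance, every starting point, and all $t\ge CV/\epsilon$.
\begin{enumerate}
\item In a random run satisfying (E1)--(E4),
\[
\Pr\bigl[\norm{\pi^t-\pi^*}>u\bigr]\le e^{-u/(C\epsilon)}\qquad\text{for all }u\ge C(\epsilon+\tau).
\]
In particular, $\ex\norm{\pi^t-\pi^*}\le2C(\epsilon+\tau)$.
\item In a run satisfying the axioms on average with slack $\Gamma$,
\[
\norm{\pi^t-\pi^*}\le C\bigl((1+\Gamma)\epsilon+\tau\bigr).
\]
\end{enumerate}
\end{theorem}

A positive tolerance lets bidders satisfy the axioms with private information and finite rates. For example, let each bidder move in the prescribed direction at the rings of her own Poisson clock, whose rate is $1$ while she wins and $n^{1+\pi_i/\tau}$ while she loses. The sequence of moves satisfies (E1)--(E4) with $K=Q=n$ and $\alpha=\omega=1$, and \eqref{eq:threshold} holds.

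The condition \eqref{eq:threshold} cannot be weakened, even for bidders who always obey (A1).

\begin{theorem}\label{thm:necessary}
Suppose $n\ge3$ and \eqref{eq:threshold} fails. There are an instance and constants $\delta,c>0$ with the following property. Whenever $1/\epsilon$ is a sufficiently large integer, some random run satisfies (A1) and (E1)--(E4), with $\omega=1$, $\tau=0$ and one mover per step, and yet
\[
\liminf_{N\to\infty}\frac1N\sum_{t<N}\Pr\bigl[\norm{\pi^t-\pi^*}>\delta\bigr]\ge c.
\]
\end{theorem}

In particular, for finite $K$ and $Q$ some bound $\alpha$ on the disparity between winners is unavoidable. The exact axioms need no such bound, and we analyze them separately. Call a time \emph{calm} if there are no losers. Under (A1) and (A2), any time $t$ is followed by a calm time within $\sum_i\lceil\pi_i^t/\epsilon\rceil$ steps, because each raise reduces this sum by one. Starting at the first calm time, divide the run into \emph{rounds}. A round ends at the first calm time by which every bidder has lowered her bid during that round.

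\begin{theorem}\label{thm:fib}
Under (A1)--(A4), after at most $\norm{\pi^*}/\epsilon+n$ rounds the targets permanently satisfy
\[
\norm{\pi^t-\pi^*}\le F_{n+2}\,\epsilon .
\]
\end{theorem}

If bidders start at $0$ and take turns lowering, a target grows by at most $\epsilon$ per round. So at least $\norm{\pi^*}/\epsilon-F_{n+2}$ rounds can be needed. The error bound is optimal up to the factor $F_{n+2}/F_{n-1}\le5$.

\begin{theorem}\label{thm:trap}
For each $n\ge4$ there is an instance with the following property. For every $c<F_{n-1}$ and all sufficiently small $\epsilon$, there is a starting point from which every run satisfying (A1)--(A4) has $\norm{\pi^t-\pi^*}>c\epsilon$ at all even times $t$.
\end{theorem}

We prove Theorem~\ref{thm:main} in Section~\ref{sec:robust} and Theorem~\ref{thm:fib} in Section~\ref{sec:exact}. The two lower bounds are proved in Appendix~\ref{app:lower}.

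\subsection{Convergence under the Relaxed Axioms}\label{sec:robust}

Throughout this subsection \eqref{eq:threshold} holds, and constants depend only on $n,K,Q,\alpha,\omega$. We first study a noiseless continuous model. In it, $x$ is the rescaled error $\pi-\pi^*$, the vector $z$ stands for $\pi^*$, and $\sigma(S)$ is the rescaled slack of the constraint $S$ at $\pi^*$. The rates $b_L$ and $r_{i,L}$ record the movement of the fastest winner and of loser $i$ while the set of losers is $L$.

\begin{definition}
Let $z\in\mathbb R^n$ and $\sigma:2^{[n]}\to[0,\infty]$, with $\sigma(\emptyset)=0$. Suppose each $j$ lies in a set $S_j$ such that $\sigma(S_j)=0$ and $z_i\le z_j$ for all $i\in S_j$. For a path $x:[0,T]\to\mathbb R^n$ with $1$-Lipschitz coordinates, put
\[
y=z+x,\qquad g=\max_S\,\bigl(x(S)-\sigma(S)\bigr)\ge0.
\]
We call $x$ a \emph{fluid path} if at almost every time there are nonnegative numbers $b_L$ and $r_{i,L}$, for $L\subseteq[n]$ and $i\in L$, that satisfy the following with $B=\sum_Lb_L$.
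\begin{itemize}
\item[(L1).] $\dot x_i\le B-\sum_{L\ni i}(b_L+r_{i,L})$.
\item[(L2).] If $x_i<0$, then $\dot x_i\ge B/\alpha-\sum_{L\ni i}(b_L/\alpha+r_{i,L})$.
\item[(L3).] $r_{i,L}\ge Kb_L$; and $r_{i,L}\ge Qr_{j,L}$ whenever $i,j\in L$ and $y_i>y_j$.
\item[(L4).] $nB+\sum_L\sum_{i\in L}r_{i,L}\ge\omega$.
\item[(L5).] If $L$ is \emph{active}, meaning that $b_L$ or some $r_{i,L}$ is positive, then $x(L)-\sigma(L)=g$.
\end{itemize}
\end{definition}

A Lipschitz function has derivative zero almost everywhere on each level set. So, outside a null set of times, $x_i=0$ implies $\dot x_i=0$; $y_i=y_k$ implies $\dot x_i=\dot x_k$; $g=0$ implies $\dot g=0$; and $\dot x(L)=\dot g$ for every active $L$. We work only at such times.

The first inequality of \eqref{eq:threshold} pushes the path into the core.

\begin{lemma}\label{lem:feasible}
Let $B_0=\omega/(2n(n+1))$. There is a constant $c_1>0$ such that, almost everywhere on a fluid path, $g>0$ implies $\dot g\le-c_1$, and $g=0$ implies $B>B_0$.
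\end{lemma}
\begin{proof}
Suppose $B\le B_0$. By (L4), some $i$ has $\sum_{L\ni i}r_{i,L}\ge\omega/n-B>0$. She lies in an active set $L$, and (L1) gives
\[
\dot g=\dot x(L)\le nB-(\omega/n-B)\le-\omega/(2n).
\]
This is impossible when $g=0$, and it is the required decrease when $g>0$.

Now suppose $B>B_0$ and $g>0$. Let $\beta_i=\sum_{L\ni i}b_L$ and $s=\sum_i\beta_i$. The empty set is not active, so $s\ge B$. By (L1) and (L3), $\dot x_i\le B-(K+1)\beta_i$. Hence, by Cauchy--Schwarz,
\[
B\dot g=\sum_Lb_L\,\dot x(L)=\sum_i\beta_i\dot x_i\le sB-\frac{K+1}{n}s^2\le-\frac{K+1-n}{n}B^2 .
\]
Thus $\dot g\le-B_0(K+1-n)/n<0$.
\end{proof}

The second inequality of \eqref{eq:threshold} protects the poorest bidder who is still short of her egalitarian utility. The idea is to charge her raises to bidders above her.

\begin{lemma}\label{lem:progress}
There is a constant $c_2>0$ such that the following holds almost everywhere on a fluid path. If $g=0$ and $j$ minimizes $y_j$ among the bidders with $x_j<0$, then $\dot x_j\ge c_2$.
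\end{lemma}
\begin{proof}
Put
\[
\rho=\frac{K+1/\alpha}{KQ+1},\qquad\rho'=\frac{K+1/\alpha}{KQ^2+1},\qquad\gamma=\frac1\alpha-(n-1)\rho .
\]
The second inequality of \eqref{eq:threshold} says that $\gamma>0$, or equivalently that $KQ>(n-1)\alpha K+n-2$. This gives $Q>\alpha$. Multiplying it by $Q$ gives $KQ^2+1>(n-1)(KQ+1)$, so $(n-1)\rho'\le\rho$.

Let $d=\dot x_j$, $d_+=\max(d,0)$ and $H=\{h:y_h>y_j\}$.

\emph{Bidders outside $H$.} If $z_k\le y_j$, then $x_k\ge0$, since otherwise $y_k<y_j$ would contradict the choice of $j$. The same applies to every member of $S_k$. As $x(S_k)\le g=0$, we get $x_k=0$. Now let $k\notin H$. If $x_k\ge0$, then $z_k\le y_k\le y_j$ and so $x_k=0$. If $x_k<0$, then $y_k=y_j$. In both cases
\begin{equation}\label{eq:outside}
x_k\le0\quad\text{and}\quad\dot x_k\le d_+\qquad(k\notin H).
\end{equation}

\emph{The charging.} Let $L\ni j$ be active. Then $x(L)=\sigma(L)\ge0$ and $\dot x(L)=0$. Since $x_j<0$, \eqref{eq:outside} shows that $L$ meets $H$, and that
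\begin{equation}\label{eq:upper}
\dot x(L\cap H)\ge-(n-1)d_+ .
\end{equation}
Assign $L$ to one of its members $h$ with the largest $y_h$; thus $h\in H$. Define the \emph{cost} of $L$ to be $b_L/\alpha+r_{j,L}$. If $r_{h,L}\ge qr_{j,L}$ for some $q\ge\alpha$, then
\begin{equation}\label{eq:cost}
b_L/\alpha+r_{j,L}\le\frac{K+1/\alpha}{Kq+1}\,(b_L+r_{h,L}).
\end{equation}
To see this, replace $r_{h,L}$ by $qr_{j,L}$. The two sides are then equal at $r_{j,L}=Kb_L$, and the right side grows at least as fast in $r_{j,L}$ because $q\ge\alpha$.

Fix a bidder $h$ to whom some set is assigned. By (L1), $\sum_{L\ni h}(b_L+r_{h,L})\le B-\dot x_h$. We claim that the sets assigned to $h$ have total cost at most $\rho(B+(n-1)d_+)$. There are two cases.
\begin{itemize}
\item \emph{For some assigned $L$, all members of $L\cap H$ have the same value of $y$.} They then have the same derivative, and \eqref{eq:upper} gives $\dot x_h\ge-(n-1)d_+$. Apply \eqref{eq:cost} with $q=Q$ to every set assigned to $h$. The claim follows.
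\item \emph{Every assigned $L$ contains some $k$ with $y_j<y_k<y_h$.} By (L3) we may apply \eqref{eq:cost} with $q=Q^2$. For any assigned $L$, at most $n-2$ bidders other than $h$ lie in $L\cap H$, and each has derivative at most $B$. So \eqref{eq:upper} gives $\dot x_h\ge-(n-2)B-(n-1)d_+$. The total cost is at most $\rho'(n-1)(B+d_+)\le\rho(B+d_+)$.
\end{itemize}

Since $|H|\le n-1$, (L2) now gives
\[
d\ge B/\alpha-(n-1)\rho\bigl(B+(n-1)d_+\bigr).
\]
As $(n-1)\rho<1$, this implies $d+(n-1)d_+\ge\gamma B$. By Lemma~\ref{lem:feasible}, $B>B_0$. Hence $d\ge\gamma B_0/n$.
\end{proof}

\begin{lemma}\label{lem:fluid}
There is a constant $T\ge1$ such that every fluid path on $[0,T]$ with $\norm{x(0)}\le1$ has $x(T)=0$.
\end{lemma}
\begin{proof}
We have $g(0)\le n$, so Lemma~\ref{lem:feasible} gives $g=0$ from time $t_0=n/c_1$ on. Define $t_r=t_{r-1}+(1+t_{r-1})/c_2$ and $T=\max(t_n,1)$. Let $\zeta_1<\zeta_2<\cdots$ be the distinct entries of $z$. We show by induction that, from time $t_r$ on, $x_i=0$ for all $i$ with $z_i\le\zeta_r$.

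Let $\mu=\min\{y_i:z_i\ge\zeta_r\}$. Since $x$ is $1$-Lipschitz, $\mu(t_{r-1})\ge\zeta_r-1-t_{r-1}$. Consider a later time with $\mu<\zeta_r$, and a bidder $j$ attaining $\mu$. She has $x_j<0$, and by the induction hypothesis she minimizes $y_j$ among all such bidders. Lemma~\ref{lem:progress} shows that $\dot\mu\ge c_2$ at almost all these times. Therefore $\mu\ge\zeta_r$ from time $t_r$ on. All bidders with $z_i\le\zeta_r$ then have $x_i\ge0$, and the constraints $x(S_i)\le0$ force $x_i=0$.
\end{proof}

We now return to discrete runs. The next lemma is deterministic, and it is uniform over instances.

\begin{lemma}\label{lem:halve}
There is a constant $\eta\in(0,1)$ with the following property. Let $D>0$ satisfy $\epsilon,\tau\le\eta D$, and let $N=\lceil TD/\epsilon\rceil$. Consider $N$ steps of a run, together with numbers $p_i^t\in[0,1]$ satisfying (E1)--(E4), such that
\begin{equation}\label{eq:noise}
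\Bigl|\sum_{t<k}(\xi_i^t-\chi_i^tp_i^t)\Bigr|\le\eta D/\epsilon\qquad\text{for all $i$ and all $k\le N$}.
\end{equation}
If $\norm{\pi^0-\pi^*}\le D$, then $\norm{\pi^N-\pi^*}\le D/2$.
\end{lemma}
\begin{proof}
Otherwise there is a sequence of counterexamples with $\eta\to0$, possibly on different instances. We extract a fluid path that contradicts Lemma~\ref{lem:fluid}.

In each counterexample, let $b^t$ be the largest speed of a winner at step $t$, or $0$ if there is no winner. Winners have speeds in $[b^t/\alpha,b^t]$, and losers have speeds at least $Kb^t$. At the rescaled time $k\epsilon/D$, define
\[
x=\frac{\pi^k-\pi^*}{D},\qquad I_L=\frac\epsilon D\sum_{t<k:\,L^t=L}b^t,\qquad J_{i,L}=\frac\epsilon D\sum_{t<k:\,L^t=L}p_i^t\quad(i\in L),
\]
and interpolate linearly. These functions are $1$-Lipschitz, and $\norm x\le T+1$ on $[0,T]$. Let $\sigma(S)=(f(S)-\pi^*(S))/D$. Obtain $z$ from $\pi^*/D$ by shrinking every gap between consecutive sorted entries to length at most $2T+3$, and translating the smallest entry to $0$.

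Pass to a subsequence on which the order of the entries of $\pi^*$ and the bottlenecks $S_j$ of Lemma~\ref{lem:bottleneck} are fixed, $z$ converges, $\sigma$ converges in $[0,\infty]$, and the functions converge uniformly on $[0,T]$. In the limit, set $b_L=\dot I_L$ and $r_{i,L}=\dot J_{i,L}$.

The integer $\lceil\pi_i^t/\epsilon\rceil$ changes at step $t$ by exactly $\xi_i^t$, unless a lowering is cut off at $\bar v_i$, when it may change by less. Together with \eqref{eq:noise} and the upper bound on winners' speeds, this gives (L1). Near a time at which the limit has $x_i<0$, all late counterexamples have $\pi_i\le\pi_i^*-\epsilon\le\bar v_i-\epsilon$. No lowering is cut off there, so the lower bound on winners' speeds gives (L2). Axiom (E1) gives (L4), and (E2) gives the first part of (L3).

Suppose the limit has $y_i>y_j$ at some time. If $\pi_i^*\ge\pi_j^*$, then $(\pi_i^*-\pi_j^*)/D\ge z_i-z_j$ in every counterexample. If $\pi_i^*<\pi_j^*$, then the limit has $z_j-z_i<2T+2$, so in late counterexamples no gap between these two entries was shrunk. Either way, $(\pi_i-\pi_j)/D$ is bounded below by a positive number near that time. Since $\tau/D\to0$, (E4) gives the second part of (L3).

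Finally, suppose the limit has $x(L)-\sigma(L)<g$ at some time. By Lemma~\ref{lem:losers}, in late counterexamples $L$ is not the set of losers near that time. So $L$ is not active, which proves (L5).

The limit is a fluid path with $\norm{x(0)}\le1$ and $\norm{x(T)}\ge1/2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u\ge\max(\epsilon,\tau)/\eta$. We may assume $u<V$, since the error never exceeds $V$. Put $D_k=2^ku$, and let $m$ be the least index with $D_m\ge V$. Consider consecutive windows of lengths $N_m,\dots,N_1$ ending at time $t$, where $N_k=\lceil TD_k/\epsilon\rceil\le2TD_k/\epsilon$. Their total length is at most $8TV/\epsilon$, so they fit if $C\ge8T$. The error at the start of the first window is at most $D_m$. If \eqref{eq:noise} holds with $D=D_k$ in window $k$ for every $k$, then Lemma~\ref{lem:halve} gives $\norm{\pi^t-\pi^*}\le u$.

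For part 2, take $u=((1+\Gamma)\epsilon+\tau)/\eta$. Then \eqref{eq:noise} holds in every window.

For part 1, the sums in \eqref{eq:noise} are martingales whose increments lie conditionally in intervals of length $2$. Let $\theta=\eta^2u/(4T\epsilon)$. By the maximal Azuma--Hoeffding inequality, the probability that some window fails is at most
\[
\sum_{k=1}^m2n\exp\Bigl(-\frac{(\eta D_k/\epsilon)^2}{2N_k}\Bigr)\le2n\sum_{k\ge1}e^{-2^k\theta}.
\]
This is at most $e^{-\theta}$ once $\theta\ge\ln(4n)$. A sufficiently large $C$ gives the tail bound, and integrating it bounds the expectation.
\end{proof}

\subsection{Convergence under the Exact Axioms}\label{sec:exact}

Assume (A1)--(A4), and let $t_0$ be the first calm time. The proof of Theorem~\ref{thm:fib} places a floor under each bidder's target and then shows that few points of $\core$ lie above all the floors. We begin by replacing each state with a nearby point of $\core$.

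\begin{lemma}\label{lem:repair}
Let $t\ge t_0$, and let $s\le t$ be the latest calm time. There is a point $\hat\pi^t\in\core$ at which $L^t$ is tight, such that $\norm{\hat\pi^t-\pi^t}\le\epsilon$ and, coordinatewise, $\min(\pi^s,\pi^t)\le\hat\pi^t\le\pi^t$.
\end{lemma}
\begin{proof}
If $s=t$, take $\hat\pi^t=\pi^t$. Otherwise some bidder $k$ lowered her bid at step $s$, and all moves since then were raises. Let $e=\pi^t(L^t)-f(L^t)\ge0$, which is the largest violation of a constraint by Lemma~\ref{lem:losers}. Since $\pi^s\in\core$, every violated set contains $k$, and $e\le\max(\pi_k^t-\pi_k^s,0)\le\epsilon$. Subtract $e$ from coordinate $k$ of $\pi^t$.
\end{proof}

\paragraph{Blocks and Floors.}
We partition the bidders into blocks $G_1,\dots,G_m$. Write $U_r=G_1\cup\dots\cup G_r$, with $U_0=\emptyset$. We also construct levels $0=\ell_0\le\ell_1\le\cdots$ and calm times $t_0\le t_1\le\cdots$ such that
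\begin{equation}\label{eq:floor}
\pi_i^*\ge\ell_r\quad\text{and}\quad\pi_i^t\ge\ell_r\qquad\text{for all }i\notin U_{r-1}\text{ and }t\ge t_r .
\end{equation}

Suppose stage $r-1$ is complete and $U_{r-1}\ne[n]$. Let $\ell_r$ be the smallest of the following numbers, over all $j\notin U_{r-1}$: the value $\pi_j^*$, and the values $\pi_j^{t+1}$ for steps $t\ge t_{r-1}$ at which $j$ raises her bid. The minimum exists because each target takes finitely many values, and $\ell_r\ge\ell_{r-1}$.

If the minimum is attained by $\pi_j^*$, let $z^r=\pi^*$ and let $R_r$ be a bottleneck for $j$. Otherwise it is attained by some $\pi_j^{t+1}$, and we let $z^r=\hat\pi^t$ and $R_r=L^t$. In both cases, using (A4) in the second,
\begin{equation}\label{eq:witness}
R_r\text{ is tight at }z^r,\qquad z_i^r\le\ell_r+\epsilon\quad\text{for all }i\in R_r.
\end{equation}
Set $G_r=R_r\setminus U_{r-1}$, which contains $j$. Let $t_r$ come $\lceil(\ell_r-\ell_{r-1})/\epsilon\rceil$ rounds after $t_{r-1}$.

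To verify \eqref{eq:floor}, take $i\notin U_{r-1}$ and $t\ge t_r$. If $i$ has raised her bid since $t_{r-1}$, her target was at least $\ell_r$ after her last raise and has not fallen since. If she has not, her target has climbed from at least $\ell_{r-1}$ by $\epsilon$ per round, or has reached $\bar v_i\ge\pi_i^*\ge\ell_r$. This proves \eqref{eq:floor}. The number of rounds before $t_m$ is at most $\ell_m/\epsilon+m\le\norm{\pi^*}/\epsilon+n$.

Give each $i\in G_r$ the floor $\underline\pi_i=\ell_r$. For $X\subseteq U_r$, define
\[
\core_r=\{z\in\core:\ z_i\ge\underline\pi_i\text{ for all }i\in U_r\},\qquad
\Phi_r(X)=\frac1\epsilon\max_{z\in\core_r}\,(z-\underline\pi)(X).
\]
By \eqref{eq:floor} and Lemma~\ref{lem:repair}, $\core_r$ contains $\pi^*$ and every $\hat\pi^t$ with $t\ge t_r$. In particular, $z^r\in\core_{r-1}$.

\begin{lemma}\label{lem:split}
Let $X\subseteq U_r$. If $X$ misses $G_r$, then $\Phi_r(X)\le\Phi_{r-1}(X)$. In every case,
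\[
\Phi_r(X)\le|G_r|+\Phi_{r-1}(R_r\setminus G_r)+\Phi_{r-1}(X\setminus R_r).
\]
\end{lemma}
\begin{proof}
The first claim follows from $\core_r\subseteq\core_{r-1}$. For the second, let $z\in\core_r$. Since $z-\underline\pi$ is nonnegative on $U_r$, its sum over $X$ is at most its sum over $R_r$ plus its sum over $X\setminus R_r$. By \eqref{eq:witness} and $z^r\in\core_{r-1}$,
\[
(z-\underline\pi)(R_r)\le(z^r-\underline\pi)(R_r)\le\epsilon|G_r|+\epsilon\,\Phi_{r-1}(R_r\setminus G_r).\qedhere
\]
\end{proof}

Lemma~\ref{lem:split} replaces one set by two, which suggests growth $2^n$. The two sets are disjoint, however, and this slows the growth to the Fibonacci rate.

\begin{lemma}\label{lem:count}
Let $r\ge1$ and $\nu=|U_r|$. Let $X_1,\dots,X_a$ be subsets of $U_r$, with repetitions allowed, such that each bidder lies in at most $s$ of them. Then
\[
\sum_{l=1}^a\Phi_r(X_l)\le F_{\nu+1}\,s+(F_{\nu+2}-2)\,a .
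\]
\end{lemma}
\begin{proof}
Let $k=|G_r|$, and suppose $h$ of the sets meet $G_r$. Then $h\le\min(a,ks)$. Apply Lemma~\ref{lem:split} to replace each of these sets by two disjoint subsets of $U_{r-1}$, at a total cost of $kh$. The new list has $a+h$ sets. Each bidder lies in at most $a$ of them, since each old set contributes her at most once.

If $r=1$, the new sets are empty and $\nu=k$. The cost $kh$ is at most $s$ if $k=1$, at most $2s+a$ if $k=2$, and at most $ka\le(F_{k+2}-2)a$ if $k\ge3$. Each is within the claimed bound.

If $r\ge2$, induction bounds the sum by
\[
kh+F_{\nu-k+1}\,a+(F_{\nu-k+2}-2)(a+h).
\]
For $k=1$, use $h\le s$ to get at most $(F_{\nu+1}-1)s+(F_{\nu+2}-2)a$. For $k\ge2$, use $h\le a$ to get at most $(F_{\nu-k+4}+k-4)a\le(F_{\nu+2}-2)a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fib}]
Let $i\in G_r$, $k=|G_r|$ and $\nu=|U_r|$. Lemma~\ref{lem:count} with $a=s=1$ gives $\Phi_{r-1}(R_r\setminus G_r)\le F_{\nu-k+3}-2$. For $r=1$ this also holds, as both sides are zero. By Lemma~\ref{lem:split},
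\[
\Phi_r(\{i\})\le k+F_{\nu-k+3}-2\le F_{n+2}-1 .
\]
For $t\ge t_m$, both $\hat\pi^t$ and $\pi^*$ lie in $\core_r$. Their $i$th coordinates therefore differ by at most $(F_{n+2}-1)\epsilon$. Finally, $\norm{\pi^t-\hat\pi^t}\le\epsilon$.
\end{proof}

\section{Conclusion and Open Questions}

Convergence to the egalitarian equilibrium does not require bidders to act in a strict order. It requires only that their average speeds be separated by factors linear in $n$, and \eqref{eq:threshold} gives the exact requirement. The accuracy of a fixed bid increment, on the other hand, degrades exponentially in $n$ even for perfectly disciplined bidders, at precisely the rate of the golden ratio.

Two quantitative questions remain.
\begin{enumerate}
\item \emph{How large is the constant in Theorem~\ref{thm:main}?} Our proof obtains it by compactness and gives no explicit value. How does it grow with $n$, and as the parameters approach the threshold?
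\item \emph{What is the exact worst-case error under (A1)--(A4)?} Theorems~\ref{thm:fib} and~\ref{thm:trap} leave a factor of about $\varphi^3$.
\end{enumerate}

\appendix
\section{Remaining Proofs}

\subsection{The Egalitarian Equilibrium}\label{app:static}

\begin{proof}[Proof of Lemma~\ref{lem:bottleneck}]
Start at $0\in\core$ and increase all coordinates at the same rate, freezing the members of a set when it becomes tight. The process ends at a point of $\core$ where every bidder has a bottleneck.

Let $z$ be any such point, and let $u\in\core$ differ from $z$. If $u\ge z$, the tight sets would force $u=z$. So we may choose $j$ minimizing $u_j$ subject to $u_j<z_j$. Every $i$ with $z_i\le u_j$ has $u_i\ge z_i$, and her bottleneck then forces $u_i=z_i$. Thus $u$ contains all the entries of $z$ that are at most $u_j$, and the further entry $u_j$. The sorted vector of $u$ is therefore lexicographically smaller. So $z$ is the unique lexicographic maximum of $\core$.

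The utilities $u$ of any CEF equilibrium lie in $\core$. They are nonnegative, since a bidder can bid zero. Keeping only the terms $i\notin S$ on the left of \eqref{eq:cef} gives $u(S)\le\sum_iv_i(o^*)-\sum_{i\notin S}v_i(o)$ for every $o$, and so $u(S)\le f(S)$.

It remains to see that the targets $z$ form a CEF equilibrium with utilities $z$. Since $z\in\core$, the highest total bid is $W=w([n])-z([n])$. It is attained by a welfare-maximizing outcome $o^*$, at which $z_i\le f(\{i\})\le v_i(o^*)$ for all $i$. Break ties in favor of $o^*$. Then the utilities are $z$, the left side of \eqref{eq:cef} vanishes, and the bids are CEF. Because $S_j$ is tight, the bidders other than $j$ bid at least $W$ in total for some outcome. If $j$ deviates and $o$ wins, she must therefore pay at least $W-\sum_{i\ne j}b_i(o)\ge v_j(o)-z_j$. Her utility is at most $z_j$.
\end{proof}

\subsection{Lower Bounds}\label{app:lower}

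\begin{proof}[Proof of Theorem~\ref{thm:necessary}]
We use the following rule, started at $\pi^0=0$. Give every winner weight $1$, except that bidder~1 has weight $1/\alpha$ when she wins. List the losers in increasing order of target, breaking ties by index, and give them weights $K,KQ,KQ^2,\dots$. Choose one bidder with probability proportional to her weight, and let her move in the prescribed direction. This satisfies (A1) and (E1)--(E4) with $\omega=1$ and $\tau=0$. Our values will be integers, so targets remain multiples of $\epsilon$.

In each of two cases we find $\lambda\in(0,1]$ and a linear function $Y$ of the targets whose coefficients have absolute values in $[\lambda,1]$. Writing $Y^*=Y(\pi^*)$ and $\Delta$ for the change in $Y$ at the next step, we show that
\begin{equation}\label{eq:drift}
\ex[\Delta\mid\hist_t]\ge0\qquad\text{whenever }Y<Y^*+\lambda .
\end{equation}

\emph{Case 1: $K\le n-1$.} We may use the rule with $K=n-1$ and $\alpha=1$, since this only strengthens the axioms. Take outcomes $o_1,\dots,o_n$, where $v_i(o_k)=1$ for $i\ne k$ and $v_k(o_k)=0$. Then $f(\{i\})=0$, so $\pi^*=0$. There is never more than one loser. Let $Y=\pi([n])$ and $\lambda=1$. When $Y<1$, no target is at its upper limit. The winners have total weight at least $n-1$, and a loser has weight $n-1$. This proves \eqref{eq:drift}.

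\emph{Case 2: $KQ+1\le(n-1)(\alpha K+1)$.} Let $\lambda=1/(\alpha(n-1))$, and let $M>1+2/\lambda$ be a multiple of $n-2$. In outcome $o_1$, bidder~1 has value $2$ and all others have value $M$. In outcome $o_h$, for $2\le h\le n$, bidders $1$ and $h$ have value $0$ and all others have value $M+M/(n-2)$. While all targets are at most $M$, the total bid for $o_h$ minus that for $o_1$ is $\pi_1+\pi_h-2$.

At the all-ones vector every outcome is tied. By Lemma~\ref{lem:losers}, this vector lies in $\core$ and each set $\{1,h\}$ is tight. By Lemma~\ref{lem:bottleneck}, it is $\pi^*$. Let
\[
Y=\lambda\sum_{h\ge2}\pi_h-\pi_1,\qquad\text{so that}\qquad Y^*=1/\alpha-1\le0.
\]
Suppose $Y<Y^*+\lambda$. Since $\pi_1\le\bar v_1=2$, every other target is below $M$. If some $o_h$ with $h\ge2$ wins, then $\pi_1>0$, since otherwise $\pi_h\ge2$ and $Y\ge2\lambda$. The set of losers is therefore $\emptyset$, $\{1\}$ or $\{1,h\}$. Up to a positive factor, the drift of $Y$ is as follows.
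\begin{itemize}
\item With no losers, it is at least $\lambda(n-1)-1/\alpha=0$.
\item With the single loser $1$, every move increases $Y$.
\item With losers $\{1,h\}$, it is smallest when $h$ has the larger weight. It then equals $\lambda(n-2-KQ)+K$, which is nonnegative by the assumption of this case.
\end{itemize}
This proves \eqref{eq:drift}.

\emph{From drift to non-convergence.} Let $\psi$ be a bounded function whose derivative is continuous, vanishes outside $[Y^*-\lambda/2,\,Y^*+\lambda]$, has slope $1$ on $[Y^*-\lambda/2,\,Y^*+\lambda/2]$, and has slope $-2$ on $[Y^*+\lambda/2,\,Y^*+\lambda]$. Then $\psi'\ge0$, and \eqref{eq:drift} gives $\psi'(Y)\,\ex[\Delta\mid\hist_t]\ge0$ at every state.

Put $\delta=\lambda/(4n)$, and take $\epsilon\le\lambda/4$. We always have $|\Delta|\le\epsilon$, so the expected change in $\psi(Y)$ is at least $-\epsilon^2$. If $\norm{\pi^t-\pi^*}\le\delta$, then $|Y-Y^*|\le\lambda/4$ and no target is at its upper limit. In that case $|\Delta|\ge\lambda\epsilon$, and the expected change in $\psi(Y)$ is at least $\lambda^2\epsilon^2/2$. With $q_t=\Pr[\norm{\pi^t-\pi^*}>\delta]$, we obtain
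\[
\ex\bigl[\psi(Y(\pi^{t+1}))-\psi(Y(\pi^t))\bigr]\ge\epsilon^2\Bigl(\frac{\lambda^2}{2}(1-q_t)-q_t\Bigr).
\]
Sum over $t<N$ and use the boundedness of $\psi$. The lower limit of the averages of $q_t$ is at least $\lambda^2/(2+\lambda^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trap}]
Color bidder $j$ red if $j=1$ or $j$ is even, and blue otherwise. Let $S_j$ consist of $j$ and all bidders $i<j$ of the other color. Since $n\ge4$, no $S_j$ equals $[n]$. Put $z_j=j$ and $M=n+1$. In outcome $o_0$, every bidder has value $M$. In outcome $o_j$, for $1\le j\le n$, the members of $S_j$ have value $0$ and all others have value
\[
M+\frac{M|S_j|-z(S_j)}{n-|S_j|}.
\]
While all targets lie in $(0,M)$, outcome $o_0$ has no losers and the losers in $o_j$ are exactly $S_j$. Moreover, the total bid for $o_j$ minus that for $o_0$ is $(\pi-z)(S_j)$. All outcomes are tied at $z$. By Lemma~\ref{lem:losers}, $z\in\core$ and each $S_j$ is tight. Since $S_j$ is a bottleneck for $j$, Lemma~\ref{lem:bottleneck} gives $\pi^*=z$.

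The triangular system $x(S_j)=-1$, $j\in[n]$, has the solution
\[
x_1=-1,\qquad x_j=(-1)^{j+1}F_{j-1}\quad(j\ge2).
\]
This follows from the identities $F_1+F_3+\dots+F_{2k-1}=F_{2k}$ and $F_2+F_4+\dots+F_{2k}=F_{2k+1}-1$. By continuity, we can choose $0<\theta_1<\dots<\theta_n<1$ so close to $1$ that the solution of $x(S_j)=-\theta_j$ has $|x_n|>c$. Use this $x$, and start at $\pi^0=z+\epsilon x$.

At $\pi^0$, outcome $o_0$ wins strictly, so some bidder $k$ lowers her bid. The lead of $o_j$ over $o_0$ becomes $\epsilon(1-\theta_j)>0$ if $k\in S_j$, and remains negative otherwise. Since $k\in S_j$ implies $j\ge k$, the unique winning outcome is $o_k$. For small $\epsilon$, bidder $k$ has the strictly highest target among the losers $S_k$. By (A1), (A2) and (A4), she raises her bid, and the targets return to $\pi^0$. Hence $\pi^t=\pi^0$ at every even time, and $\norm{\pi^0-\pi^*}\ge|x_n|\epsilon>c\epsilon$.
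\end{proof}

\end{document}
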